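# Vortex dipoles determine the background of a Gross–Pitaevskii condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a compactly supported potential in the planar Gross–Pitaevskii equation from the motion of vortex dipoles. We prove that, as the core size tends to zero, the final centers of dipoles of one fixed size determine every bounded measurable potential. No smallness, smoothness or geometric condition is needed. The result holds in the critical scaling, where we give an exact reconstruction, and for positive backgrounds of order one. The dipoles never enter the support of the potential. We also show that the reduced Hamiltonian system used in earlier work does not determine large potentials from dipoles of one size.

## 1. Introduction

This paper asks whether the motion of vortex dipoles determines the potential $Q$ in the equation
$$
i\partial_tu=\Delta u+\varepsilon^{-2}\big(1+\lambda_\varepsilon Q(y)-|u|^2\big)u,\qquad y\in\mathbb R^2. \tag{1}
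$$
The equation models a Bose–Einstein condensate with vortex cores of size $\varepsilon$ and a localized impurity $Q$. We treat the *critical scaling* $\lambda_\varepsilon=1/|\log\varepsilon|$ and the *strong scaling* $\lambda_\varepsilon=1$.

When $Q=0$, vortices obey Kirchhoff's law as $\varepsilon\to0$ [CJ, LX, BJS], with explicit error bounds [JS2]. In a smooth background of order one they drift along its level sets [JSm].

### 1.1. The reduced model in the critical scaling

For smooth $Q$ in the critical scaling, Kurzke, Marzuola and Spirn [KMS] derived a limiting Hamiltonian system. Identify $\mathbb R^2$ with $\mathbb C$. For vortices $a,b$ of degrees $+1,-1$, in the normalization of [LSSU], the system is
$$
\dot a=-i\nabla_aH_Q,\qquad \dot b=i\nabla_bH_Q,\qquad H_Q=\tfrac1\pi\log|a-b|+Q(a)+Q(b). \tag{2}
$$

Lai, Shankar, Spirn and Uhlmann [LSSU] posed the inverse problem and studied it through (2). They proved uniqueness when $\nabla Q$ is small in $C^7$, and found an approximate reconstruction formula. Lai and Zhou [LZ] replaced smallness by real analyticity and a convexity condition. Rough potentials, such as the optical speckle that motivated [LSSU], lie outside both results. We work with (1) itself.

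### 1.2. Setup of the dipole experiment

Fix $R,T>0$, $M\ge2$ and $\ell\in\mathbb R$. A real measurable $Q$ is *admissible* if it vanishes outside $B_R$, if $|Q|\le M$, and if, in the strong scaling, $1+Q\ge1/M$. The condensate at rest is the ground state $\eta_\varepsilon$, the positive minimizer in $1+H^1(\mathbb R^2)$ of
$$
\int\tfrac{\varepsilon^2}{2}|\nabla\eta|^2+\tfrac14(\eta^2-1-\lambda_\varepsilon Q)^2. \tag{3}
$$

A *launch* is a pair $(z,\omega)\in\mathbb R\times S^1$. It places the vortices at
$$
a^0=x^0+\omega,\qquad b^0=x^0-\omega,\qquad x^0=(z-i\ell)\omega .
$$
This is the family of initial conditions in [LSSU]. The separation is always $2$, the impact parameter is $z$, and a free dipole would move with velocity $i\omega$.

Fix $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$. Let $f(|y|)y/|y|$ be the radial degree one Ginzburg–Landau vortex. Let $\vartheta_{a,b}(y)=\arg\frac{y-a}{y-b}$, with the branch that vanishes at infinity. We solve (1) with
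$$
u(0)=\eta_\varepsilon v^0,\qquad v^0=f\Big(\frac{|y-a^0|}{\varepsilon}\Big)f\Big(\frac{|y-b^0|}{\varepsilon}\Big)e^{i\chi(\varepsilon y)\vartheta_{a^0,b^0}}. \tag{4}
$$
The mask $v^0$ does not depend on $Q$.

Write $j(u)=\operatorname{Im}(\bar u\nabla u)$ for the current and $Ju=\frac12\operatorname{curl}j(u)$ for the vorticity. The only measurement is the center of the dipole at time $T$:
$$
x_\varepsilon(z,\omega)=\frac1{2\pi}\int y\,\big[\chi(y-a^0-iT\omega)-\chi(y-b^0-iT\omega)\big]Ju(T,y)\,dy .
$$

## 2. The inverse problem: main results

**Theorem 1.** *There is $z_0=z_0(R,M,T)$ such that the following holds in either scaling. For every admissible $Q$, the limit*
$$
X_Q(z,\omega)=\lim_{\varepsilon\to0}\lambda_\varepsilon^{-1}\big(x_\varepsilon(z,\omega)-x^0-iT\omega\big)
$$
*exists for all $z>z_0$ and $\omega\in S^1$. If $Q_1,Q_2$ are admissible and $X_{Q_1}=X_{Q_2}$ on a nonempty open set $\mathcal O\subset(z_0,\infty)\times S^1$, then $Q_1=Q_2$ almost everywhere.*

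Since $R$ and $M$ are arbitrary, the theorem covers every bounded measurable $Q$ with compact support in the critical scaling. In the strong scaling it covers those with $\operatorname{ess\,inf}(1+Q)>0$. It also has a consequence at fixed $\varepsilon$.

**Corollary 2.** *Let $\mathcal P$ be a set of admissible potentials that is compact in $L^2$, let $\mathcal O$ be as above, and let $\kappa>0$. There are finitely many launches in $\mathcal O$ and constants $c,\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$, and the measurements for $Q_1,Q_2\in\mathcal P$ differ by at most $c\lambda_\varepsilon$ at these launches, then $\|Q_1-Q_2\|_{L^2}<\kappa$.*

The corresponding uniqueness statement for the reduced model is false. Thus the smallness assumption in [LSSU] cannot simply be dropped.

**Theorem 3.** *There are $Q_1\ne Q_2$ in $C_c^\infty(B_R)$ for which (2) has the same solutions for all initial data with $a,b\notin B_R$ and $|a-b|=2$.*

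We do not claim exact uniqueness at a single fixed $\varepsilon$, or a modulus of stability. We also do not address (2) with dipoles of all sizes.

### 2.1. Methodology and relationship to Calderón's problem

The works [LSSU, LZ] treat the problem as one of lens rigidity, using the identity of Stefanov and Uhlmann [SU]. Their dipoles must reach the potential, and Theorem 3 shows that a barrier can stop them.

We use the superfluid flow around the dipole, which passes through the impurity even when the vortices do not. Its phase solves a conductivity equation whose coefficient is the density of the condensate. The resulting back flow moves the dipole by an amount of order $\lambda_\varepsilon$, an effect that (2) discards. We prove that this displacement determines the Dirichlet-to-Neumann map. The problem then reduces to Calderón's problem [C], solved in the plane by Nachman [N] and, for bounded coefficients, by Astala and Päivärinta [AP].

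Our proof of the motion law follows the excess energy method of [CJ, JS2] and uses the estimates of [JS1]. In the strong scaling, the data (4) are not well prepared. We show that their excess energy leaves as sound, in the spirit of low Mach number limits [MS]. Hamiltonians like ours are familiar for vortices in shallow water [R]. The bilinear form used below encodes the generalized polarization tensors of [ADKL].

Section 3 introduces the Hamiltonian for a dipole outside the impurity, and Section 4 derives the motion law from (1). Section 5 proves a far-field identity for the data. Sections 6 and 7 treat the two scalings, and Section 8 proves Theorem 3.

## 3. The exterior Hamiltonian

Put $B=B_{R+1}$, $y^\perp=iy$ and $\nabla^\perp=(-\partial_2,\partial_1)$. In Sections 3 and 4 we allow admissible potentials $Q_\varepsilon\to Q$ in $L^2$ in (1) and (3). The parameter $\varepsilon$ is small and may run over a sequence. The positive constants $C,c,\beta$ may change from line to line and may depend on the launch, but not on $\varepsilon$.

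### 3.1. The ground state and the Cauchy problem

Write $\eta=\eta_\varepsilon$, $\lambda=\lambda_\varepsilon$ and $\rho=\eta^2$. Let $\gamma_\varepsilon$ equal $\rho$ in $B$ and $1$ elsewhere. Then
$$
|\eta-1|+|\nabla\eta|\le Ce^{-c(|y|-R)/\varepsilon}\ \text{ off }B,\qquad |\gamma_\varepsilon-1|\le C\lambda,\qquad \lambda^{-1}(\gamma_\varepsilon-1)\to Q\ \text{ in }L^2. \tag{5}
$$
Indeed, truncation shows that $\rho$ lies between the infimum and supremum of $1+\lambda Q_\varepsilon$. Outside $B_R$ we have $\varepsilon^2\Delta(\eta-1)=\eta(\eta+1)(\eta-1)$, so the maximum principle and interior estimates give the decay. For the last claim, let $g$ be a mollification of $Q$ and use $\sqrt{1+\lambda g}$ as a competitor in (3). This gives
$$
\|\lambda^{-1}(\rho-1)-Q_\varepsilon\|_2^2\le C_g\varepsilon^2+\|g-Q_\varepsilon\|_2^2 .
$$

We have $\eta\in1+H^2$, and (1) is locally well posed in $\eta+H^2$. To see this, note that $\Delta+\varepsilon^{-2}(1+\lambda Q_\varepsilon-\rho)$ is self-adjoint on $H^2$. The remaining term $(|u|^2-\rho)u$ is a locally Lipschitz function of $u-\eta\in H^2$.

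Following [LM], put $v=u/\eta$ and $\sigma=\rho(|v|^2-1)/\varepsilon$. Then
$$
i\rho\,\partial_tv=\operatorname{div}(\rho\nabla v)-\varepsilon^{-1}\rho\sigma v,\qquad \varepsilon\,\partial_t\sigma=2\operatorname{div}(\rho j(v)), \tag{6}
$$
and $E(v)=\int\frac\rho2|\nabla v|^2+\frac14\sigma^2$ is conserved. At fixed $\varepsilon$, this and the bound $\frac d{dt}\|u-\eta\|_2^2\le C_\varepsilon\|\sigma\|_2\|u-\eta\|_2$ control $u-\eta$ in $H^1$ on bounded time intervals. The Brezis–Gallouët argument [BG] then gives global existence in $\eta+H^2$.

Outside $B_R$, with $\tilde\sigma=(|u|^2-1)/\varepsilon$, a direct computation from (1) gives
$$
\begin{aligned}
\varepsilon\partial_t\tilde\sigma&=2\operatorname{div}j(u),\\
\partial_tj(u)&=\varepsilon^{-1}\nabla\tilde\sigma+2\operatorname{div}\operatorname{Re}(\nabla\bar u\otimes\nabla u)+\tfrac12\nabla\tilde\sigma^2-\tfrac\varepsilon2\nabla\Delta\tilde\sigma .
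\end{aligned}\tag{7}
$$

### 3.2. The polarization form

A *conductivity* is a measurable $\gamma$ with $M^{-1}\le\gamma\le M+1$ and $\gamma=1$ outside $B$. Any bounded vector field $Z$ supported in a fixed disc splits as
$$
Z=\gamma\nabla\varphi+\nabla^\perp\tau,\qquad \nabla\varphi,\nabla\tau\in L^2(\mathbb R^2). \tag{8}
$$
By Meyers' estimate [Me], there is $p=p(M)>2$ such that both gradients are bounded in $L^2\cap L^p$ by $C\|Z\|_\infty$. The functions $\varphi,\tau$ are harmonic near infinity, and we normalize them to vanish there. They are then $O(|y|^{-1})$, their gradients are $O(|y|^{-2})$, and they are bounded in $C^{0,1-2/p}(\mathbb R^2)$. These bounds are linear in $\|Z\|_\infty$ and uniform in $\gamma$.

For $h$ harmonic near $\bar B$, let $\phi_h$ be the decaying solution of
$$
\operatorname{div}\big(\gamma\nabla\phi_h+(\gamma-1)\nabla h\big)=0
$$
given by (8). Define
$$
\mathcal M_\gamma(h,g)=\int(\gamma-1)(\nabla h+\nabla\phi_h)\cdot\nabla g=\int(\gamma-1)\nabla h\cdot\nabla g-\int\gamma\nabla\phi_h\cdot\nabla\phi_g. \tag{9}
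$$
This form is symmetric and is bounded by $C\|\nabla h\|_{L^2(B)}\|\nabla g\|_{L^2(B)}$. Since $-\Delta\phi_h=\operatorname{div}\big((\gamma-1)(\nabla h+\nabla\phi_h)\big)$,
$$
\phi_h(y)=\frac1{2\pi}\mathcal M_\gamma\big(h,\log|\cdot-y|\big),\qquad y\notin\bar B. \tag{10}
$$

By (5) and the bounds for (8), uniformly for $h,g$ bounded in $C^1(\bar B)$,
$$
\lambda^{-1}\mathcal M_{\gamma_\varepsilon}(h,g)\longrightarrow\mathcal N_Q(h,g):=
\begin{cases}\int Q\,\nabla h\cdot\nabla g&\text{in the critical scaling,}\\ \mathcal M_{1+Q}(h,g)&\text{in the strong scaling.}\end{cases}\tag{11}
$$

### 3.3. The dipole system

Let $\mathbf a=(a_1,a_2)=(a,b)$ lie outside $\bar B$, with degrees $d_1=1$ and $d_2=-1$. Write $\vartheta=\vartheta_{a,b}$, using any branch on $B$, and set
$$
j_{\mathbf a}=\nabla\vartheta+\nabla\phi_\vartheta,\qquad W_\gamma(\mathbf a)=2\pi\log|a-b|+\tfrac12\mathcal M_\gamma(\vartheta,\vartheta).
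$$
Here $\nabla\vartheta=\sum d_k(y-a_k)^\perp/|y-a_k|^2$. Thus $\operatorname{curl}j_{\mathbf a}=2\pi\sum d_k\delta_{a_k}$ and $\operatorname{div}(\gamma j_{\mathbf a})=0$. Expanding the square and using (9),
$$
\tfrac12\int_{\mathbb R^2\setminus\bigcup B_r(a_k)}\gamma|j_{\mathbf a}|^2=2\pi\log(1/r)+W_\gamma(\mathbf a)+O(r). \tag{12}
$$

Consider the system
$$
\dot a_k=-2\Big(j_{\mathbf a}-d_k\frac{(y-a_k)^\perp}{|y-a_k|^2}\Big)\Big|_{y=a_k}. \tag{13}
$$
By (10) and the Cauchy–Riemann equations for $a_k\mapsto\log(y-a_k)$,
$$
\nabla_{a_k}\tfrac12\mathcal M_\gamma(\vartheta,\vartheta)=2\pi d_k\,i\nabla\phi_\vartheta(a_k).
$$
Hence (13) reads $\pi d_k\dot a_k=i\nabla_{a_k}W_\gamma$, and $W_\gamma$ is conserved. In the variables $x=(a+b)/2$ and $w=(a-b)/2$, it becomes
$$
\dot x=\frac{iw}{|w|^2}+\frac i{2\pi}\nabla_wU,\qquad \dot w=\frac i{2\pi}\nabla_xU,\qquad U=\tfrac12\mathcal M_\gamma(\vartheta,\vartheta). \tag{14}
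$$

For $|w|\le2$ and large $|x|$, we have $\partial_x^\mu\partial_w^\nu U=O(|x|^{-4-|\mu|})$, uniformly in $\gamma$. We fix $z_0\ge R+5$ so large that, for $z>z_0$ and every conductivity, each vortex stays within $1/100$ of its free path for $0\le t\le T$.

**Proposition 4.** *For a launch with $z>z_0$, let $(x,w)$ solve (14) with $\gamma=\gamma_\varepsilon$ and initial value $(x^0,\omega)$. Then $x_\varepsilon=x(T)+o(\lambda_\varepsilon)$.*

Together with (11), this proves that the limit $X_Q$ exists and identifies it. Put $U_Q=\frac12\mathcal N_Q(\vartheta,\vartheta)$. In the strong scaling, $X_Q=x(T)-x^0-iT\omega$, where $x$ solves (14) with $U=U_Q$. In the critical scaling, $X_Q$ is the derivative at $\lambda=0$ of $x(T)$ for $U=\lambda U_Q$. Since $U_Q$ is real analytic for $a,b\notin\bar B$, the function $X_Q$ is real analytic on $(z_0,\infty)\times S^1$.

## 4. Proof of the motion law

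In this section $\gamma=\gamma_\varepsilon$ and $W=W_{\gamma_\varepsilon}$, unless stated otherwise. By (5), replacing $\rho$ by $\gamma$, or $u$ by $v$ outside $B$, produces exponentially small errors.

### 4.1. Localization and excess energy

Let $e_\varepsilon(v)=\frac12|\nabla v|^2+\frac1{4\varepsilon^2}(1-|v|^2)^2$. For an open set $\Omega$, put
$$
\|\mu\|_\Omega=\sup\{\langle\mu,\zeta\rangle:\zeta\in C_c^\infty(\Omega),\ |\nabla\zeta|\le1\}.
$$
We use Theorems 1.3, 1.2′ and 1.1 of [JS1], for small $\varepsilon/r$. Suppose that $d=\pm1$ and $\|Jv-\pi d\delta_0\|_{B_r}<r/4$. Put $\Xi=\int_{B_r}e_\varepsilon(v)-\pi\log(r/\varepsilon)$. Then
$$
\Xi\ge c_0-\frac Cr\Big(\varepsilon\sqrt{\log(r/\varepsilon)}+\|Jv-\pi d\delta_0\|_{B_r}\Big), \tag{J1}
$$
and for some $\xi\in B_{r/2}$,
$$
\|Jv-\pi d\delta_\xi\|_{B_r}\le C\varepsilon(C+\Xi)\Big[(C+\Xi)e^{\Xi/\pi}+\sqrt{\log(r/\varepsilon)}\Big]. \tag{J2}
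$$
On a disc $\Omega$ with $F=\int_\Omega e_\varepsilon(v)<\pi|\log\varepsilon|$, one has
$$
\|Jv\|_\Omega\le C\varepsilon Fe^{F/\pi}. \tag{J3}
$$

The constant $c_0$ is the core energy of [BBH]. The radial vortex is locally minimizing [Mi], and its energy in $B_r$ is $\pi\log(r/\varepsilon)+c_0+O(\varepsilon^2/r^2)$. Split the energy of (4) along the circles of radius $\sqrt\varepsilon$ about the vortices, and use $1-f(s)^2=O(s^{-2})$ and $f'(s)=O(s^{-3})$. With (9), this gives
$$
E(v^0)=2\pi|\log\varepsilon|+2c_0+W(\mathbf a^0)+D_\varepsilon+O(\sqrt\varepsilon),\qquad D_\varepsilon=\tfrac12\int\gamma|\nabla\phi_{\vartheta^0}|^2\le C\lambda^2, \tag{15}
$$
where $\mathbf a^0=(a^0,b^0)$ and $\vartheta^0=\vartheta_{a^0,b^0}$. Also $\|Jv^0-\pi d_k\delta_{a_k^0}\|_{B_{1/2}(a_k^0)}\le C\varepsilon$, because $j(v^0)=|v^0|^2\nabla\vartheta^0$ on these discs.

Write $j=j(v)$ and $\hat j=j/|v|$, with $\hat j=0$ where $v=0$. Then $\operatorname{Re}(\nabla\bar v\otimes\nabla v)=\nabla|v|\otimes\nabla|v|+\hat j\otimes\hat j$ almost everywhere. We have $|j-\hat j|\le\big||v|-1\big||\nabla v|$. If $E(v)\le C|\log\varepsilon|$, the Hölder and Gagliardo–Nirenberg inequalities therefore give
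$$
\Big|\int Z\cdot(j-\hat j)\Big|\le C\varepsilon^{1-2/m}|\log\varepsilon|\,\|Z\|_{L^m},\qquad 2<m\le\infty. \tag{16}
$$

**Lemma 5.** *Let $\mathbf a$ range over a compact subset of $\{|a_k|\ge R+3,\ |a_1-a_2|\ge3/2\}$. Suppose that $v\in1+H^2$, that $E(v)\le2\pi|\log\varepsilon|+C$, and that*
$$
\|Jv-\pi d_k\delta_{a_k}\|_{B_{1/2}(a_k)}\le1/100,\qquad k=1,2. \tag{17}
$$
*Define*
$$
\xi_k=a_k+\frac{d_k}\pi\int(y-a_k)\chi(y-a_k)Jv,\qquad G=\mathbb R^2\setminus\bigcup B_{\sqrt\varepsilon}(\xi_k),\qquad q=\hat j-j_\xi .
$$
*Then $|\xi_k-a_k|\le1/100$, and for $0<\theta\le1$,*
$$
\Big|\int\zeta Jv-\pi\sum d_k\zeta(\xi_k)\Big|\le C\varepsilon^\theta|\log\varepsilon|\,\|\zeta\|_{C^{0,\theta}(\mathbb R^2)}. \tag{18}
$$
*Moreover,*
$$
\mathcal D:=\int_G\tfrac\rho2\big(|q|^2+|\nabla|v||^2\big)+\tfrac14\sigma^2\le E(v)-2\pi|\log\varepsilon|-2c_0-W(\xi)+C\varepsilon^\beta. \tag{19}
$$

*Proof.* By (J1), each disc $B_{1/8}(a_k)$ carries energy at least $\pi|\log\varepsilon|-C$. So the energy outside these discs is bounded, and so is $\Xi$ on $B_{1/2}(a_k)$. By (J2), in that disc $Jv$ is within $C\varepsilon|\log\varepsilon|$ of $\pi d_k\delta_{\xi'}$ for some $\xi'$. Testing with $(\frac12-|y-a_k|)_+$ gives $|\xi'-a_k|<1/200$. Testing with $(y-a_k)\chi(y-a_k)$ gives $\xi_k-\xi'=O(\varepsilon|\log\varepsilon|)$.

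Cover the complement of the discs $B_{1/4}(a_k)$ by discs of radius $1/16$, centered in it and with bounded overlap. A partition of unity and (J3) prove (18) for $\theta=1$. For $\theta<1$, mollify $\zeta$ at scale $\varepsilon$ and use $\|Jv\|_{L^1}\le C|\log\varepsilon|$.

Now put $r=\sqrt\varepsilon$. Applying (8) to $(\gamma-1)\nabla\vartheta_\xi$ gives
$$
\gamma j_\xi=\nabla^\perp\Big(\sum d_k\log|y-\xi_k|+\tau\Big).
$$
Set $\psi=\sum d_k\log\max(|y-\xi_k|,r)+\tau$. Then $\nabla^\perp\psi=\gamma j_\xi$ on $G$, and $|\nabla\psi|\le C$ off $G$. The sum in $\psi$ has $C^{0,1}$ norm at most $C/r$, and $\|\nabla\psi\|_{L^p}\le Cr^{2/p-1}$. The integrals of $|\hat j|$ and $|j_\xi|$ off $G$ are $O(r|\log\varepsilon|)$. Hence (16) and (18) give
$$
\begin{aligned}
\int_G\gamma j_\xi\cdot q&=\int\nabla^\perp\psi\cdot(j-j_\xi)+O(\varepsilon^\beta)\\
&=-2\Big(\int\psi Jv-\pi\sum d_k\psi(\xi_k)\Big)+O(\varepsilon^\beta)=O(\varepsilon^\beta).
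\end{aligned}
$$
By (12), the energy of $v$ in $G$ is therefore $\mathcal D+2\pi\log(1/r)+W(\xi)+O(\varepsilon^\beta)$. By (J1) and (18), each $B_r(\xi_k)$ carries at least $\pi\log(r/\varepsilon)+c_0-C\varepsilon^\beta$. Adding these contributions proves (19). ∎

### 4.2. Evolution of the vortex positions

Let $\mathbf a(t)$ solve (13) with $\mathbf a(0)=\mathbf a^0$. Let $[0,T_\varepsilon]\subset[0,T]$ be the maximal interval on which $v(t)$ and $\mathbf a(t)$ satisfy (17). On this interval put $\delta(t)=|\xi(t)-\mathbf a(t)|$.

The left side of (17) is continuous in $t$ and at most $\pi\delta+C\varepsilon^\beta$. Thus $T_\varepsilon=T$ whenever $\delta$ stays below a small absolute constant on $[0,T_\varepsilon]$. Conservation of $E$ and $W$, together with (15) and (19), gives
$$
\mathcal D(t)\le D_\varepsilon+C\delta(t)+C\varepsilon^\beta. \tag{20}
$$
Fix $L$ such that $B_L$ contains $B$ and all the discs $B_1(a_k(t))$. Let $\mathcal D_L$ be the integral defining $\mathcal D$, restricted to $G\cap B_L$.

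**Lemma 6.** *For $t\le T_\varepsilon$,*
$$
\delta(t)\le C\varepsilon^\beta+C\int_0^t(\delta+\mathcal D_L)\,dt'.
$$

*Proof.* Fix $k$ and a unit vector $e$, and put $\zeta=e\cdot(y-a_k(t))\,\chi(y-a_k(t))$. Then $\int\zeta Jv=\pi d_k\,e\cdot(\xi_k-a_k)$, which is $O(\varepsilon)$ at $t=0$. Taking the curl of the second equation in (7) gives
$$
\frac d{dt}\int\zeta Ju=\int\partial_t\zeta\,Ju+\int\nabla\nabla^\perp\zeta:\operatorname{Re}(\nabla\bar u\otimes\nabla u).
$$
By (18), the first term is $-\pi d_k\,e\cdot\dot a_k+O(\varepsilon^\beta)$. The second integrand is supported in the annulus $\frac14\le|y-a_k|\le\frac12$, where $\hat j=j_{\mathbf a}+q+O(\delta)$.

The tensor $j_{\mathbf a}\otimes j_{\mathbf a}-\frac12|j_{\mathbf a}|^2I$ is divergence free in $B_{1/2}(a_k)\setminus\{a_k\}$. Integrate by parts outside a small circle about $a_k$, shrink the circle, and use (13). This gives
$$
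\int\nabla\nabla^\perp\zeta:j_{\mathbf a}\otimes j_{\mathbf a}=\pi d_k\,e\cdot\dot a_k .
$$
The two main terms cancel. What remains is
$$
\int Y\cdot q+O(\delta+\mathcal D_L+\varepsilon^\beta),\qquad Y=\big(\nabla\nabla^\perp\zeta+(\nabla\nabla^\perp\zeta)^T\big)j_{\mathbf a}.
$$
The fields $Y$ and $\partial_tY$ are bounded and supported in the annulus.

It remains to show that the time integral of $\int Y\cdot q$ is $O(\varepsilon^\beta)$. By (16), we may replace $q$ by $j-j_\xi$. Split $Y=\gamma\nabla\varphi+\nabla^\perp\tau$ as in (8). The term with $\tau$ is $O(\varepsilon^\beta)$ by (18), and $\int\gamma\nabla\varphi\cdot j_\xi=0$.

Put $\varphi_\varepsilon=\chi(\varepsilon y)\varphi$. Then $\nabla(\varphi-\varphi_\varepsilon)$ is $O(\varepsilon)$ in $L^2\cap L^\infty$, so (16) and (6) give
$$
\int\gamma\nabla\varphi\cdot j=\int\rho\nabla\varphi_\varepsilon\cdot j+O(\varepsilon^\beta)=-\frac\varepsilon2\int\varphi_\varepsilon\,\partial_t\sigma+O(\varepsilon^\beta).
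$$
The $L^2$ norms of $\varphi_\varepsilon$, $\partial_t\varphi_\varepsilon$ and $\sigma$ are $O(|\log\varepsilon|^{1/2})$. An integration by parts in time finishes the proof. ∎

*Proof of Proposition 4 in the critical scaling.* Lemma 6, (20) and Gronwall's inequality give $\delta\le C(\lambda^2+\varepsilon^\beta)=o(\lambda)$. Hence $T_\varepsilon=T$. By (18), $x_\varepsilon=\frac12(\xi_1+\xi_2)(T)+O(\varepsilon^\beta)$, which proves the claim. ∎

### 4.3. Radiation of the excess energy

In the strong scaling, $D_\varepsilon$ need not be small. So far we know only that
$$
\mathcal D\le C,\qquad \delta(t)\le C(t+\varepsilon^\beta),\qquad T_\varepsilon\ge c. \tag{21}
$$
We need a standard fact of acoustic scattering. We include its proof because our coefficients are rough.

**Lemma 7.** *Let $\gamma$ be any conductivity, and let $\Psi$ be a real finite energy solution of $\partial_s^2\Psi=2\operatorname{div}(\gamma\nabla\Psi)$. For each $\kappa>0$ there is a real solution of $\partial_s^2\Psi_0=2\Delta\Psi_0$, whose Cauchy data have Fourier transforms in $C_c^\infty(\mathbb R^2\setminus\{0\})$, such that*
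$$
\|\nabla_{s,y}(\Psi-\Psi_0)(s)\|_{L^2}\le\kappa\qquad\text{for all large }s .
$$

*Proof.* The operator $\mathcal L=-2\operatorname{div}(\gamma\nabla)$ has no eigenvalues. An eigenfunction would vanish outside $B$ by Rellich's theorem. It would then vanish everywhere, because unique continuation holds in the plane for bounded measurable coefficients [A].

The operator $\mathcal L$ is a black box perturbation of $-2\Delta$. By [SZ, Theorem 1.1], its resolvent, acting from $L^2_{\rm comp}$ to $L^2_{\rm loc}$, continues meromorphically across $(0,\infty)$. Let $\Sigma$ be the discrete set of poles there.

Consider data spanned by vectors $F(\mathcal L)g$, with $g\in L^2_{\rm comp}$ and $F\in C_c^\infty((0,\infty)\setminus\Sigma)$. They are dense in the energy space, since $\mathcal L$ has no eigenvalues. For such data, Stone's formula and integration by parts show that $\Psi$ and $\nabla_{s,y}\Psi$ decay faster than any power of $s$ in $L^2_{\rm loc}$.

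After a cutoff that removes $B$, such a $\Psi$ solves the free wave equation with a source in $L^1_sL^2_y$. It therefore approaches a free wave in the energy norm. Density and conservation of energy, for both equations, complete the proof. ∎

**Lemma 8.** *In the strong scaling, for each $\kappa>0$ there is $S$ such that, for all small $\varepsilon$,*
$$
\int_{|y|>L}\tfrac12|q|^2+\tfrac14\sigma^2\ge D_\varepsilon-\kappa,\qquad \varepsilon S\le t\le T_\varepsilon .
$$

*Proof.* Use the fast time $s=t/\varepsilon$ and put $V_\varepsilon=(q,\sigma)\mathbf 1_G$. Give such pairs the norm $\|(q,\sigma)\|^2=\int\frac12|q|^2+\frac14\sigma^2$. In this proof $\gamma=1+Q$, and $\phi_{\vartheta^0}$ and $j_{\mathbf a^0}$ refer to this conductivity.

*Step 1: the acoustic limit.* Fix $S$. By (21), $V_\varepsilon$ is bounded in $L^\infty(0,S;L^2)$, and $\xi\to\mathbf a^0$ uniformly for $s\le S$. Let $V_\infty=(q_\infty,\sigma_\infty)$ be a weak limit along a subsequence.

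The integrals of $|\hat j|$ and $|\sigma|$ off $G$ tend to zero. Using (5) and (16), we pass to the limit in the second equation of (6) and find
$$
\partial_s\sigma_\infty=2\operatorname{div}(\gamma q_\infty),\qquad \sigma_\infty(0)=0 .
$$
The same equation gives equicontinuity in $s$, so $\sigma\mathbf 1_G$ converges weakly at each $s$.

Let $\Omega$ be a disc whose closure avoids $a^0$ and $b^0$. Then $v$ is bounded in $L^\infty_sH^1(\Omega)$. Also
$$
i\partial_s(\rho v)=\varepsilon\operatorname{div}(\rho\nabla v)-\rho\sigma v
$$
is bounded in $L^\infty_sH^{-1}(\Omega)$. Since $\rho\to\gamma$ boundedly in $L^2(\Omega)$, the Arzelà–Ascoli theorem gives a subsequence with $v\to v_\infty$ in $C([0,S];L^m(\Omega))$ for all $m<\infty$. The limit satisfies
$$
|v_\infty|=1,\qquad j(v_\infty)=j_{\mathbf a^0}+q_\infty,\qquad \partial_sv_\infty=i\sigma_\infty v_\infty .
$$
Thus $v_\infty\in H^1((0,S)\times\Omega;S^1)$. Such a map satisfies $\partial_sj(v_\infty)=\nabla\operatorname{Im}(\bar v_\infty\partial_sv_\infty)$. Hence
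$$
\partial_sq_\infty=\nabla\sigma_\infty,\qquad q_\infty(0)=\nabla\vartheta^0-j_{\mathbf a^0}=-\nabla\phi_{\vartheta^0},
$$
and $q\mathbf 1_G$ also converges weakly at each $s$. The equation for $q_\infty$ extends across $a^0$ and $b^0$, since points have zero $H^1$ capacity.

This linear system has a unique solution in $L^\infty_sL^2$. So the whole family satisfies $V_\varepsilon(s)\rightharpoonup V_\infty(s)=(\nabla\Psi,\partial_s\Psi)$ for every $s\ge0$. Here $\Psi$ is as in Lemma 7, with data $(-\phi_{\vartheta^0},0)$. Its conserved energy is
$$
\int\tfrac\gamma2|\nabla\Psi|^2+\tfrac14|\partial_s\Psi|^2=D:=\lim D_\varepsilon .
$$

*Step 2: the sound does not return.* We may assume $\kappa\le1$. Take $\Psi_0$ from Lemma 7, and put
$$
\Phi=\big(1-\chi(y/(4L))\big)\Psi_0,\qquad V_*=(\nabla\Phi,\partial_s\Phi).
$$
Then $\Phi=0$ on $B_L$. By stationary phase, for $s\ge1$,
$$
\|(\partial_s^2-2\Delta)\Phi\|_2\le C_\kappa s^{-2},\qquad \|\nabla^2\Phi\|_\infty\le C_\kappa s^{-1/2},\qquad \|\Phi\|_{H^4}\le C_\kappa .
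$$
For all large $s$ we have $\|V_\infty-V_*\|\le2\kappa$. As $\gamma=1$ on the support of $V_*$, both $\|V_*\|^2$ and $\langle V_\infty,V_*\rangle$ then equal $D+O(\kappa)$.

Define
$$
\Pi(s)=\int\tfrac12j(u)\cdot\nabla\Phi+\tfrac14\tilde\sigma\,\partial_s\Phi .
$$
Since $\int j_\xi\cdot\nabla\Phi=0$, (16) gives $\Pi=\langle V_\varepsilon,V_*\rangle+o(1)$, uniformly for $s\le T_\varepsilon/\varepsilon$. By (7),
$$
\Pi'=\tfrac14\int\tilde\sigma(\partial_s^2-2\Delta)\Phi-\varepsilon\int\nabla^2\Phi:\Big(\operatorname{Re}(\nabla\bar u\otimes\nabla u)+\tfrac14\tilde\sigma^2I\Big)+\tfrac{\varepsilon^2}4\int\tilde\sigma\,\Delta^2\Phi .
$$
The energy outside $B_L$ is bounded, so $|\Pi'|\le C_\kappa(s^{-2}+\varepsilon s^{-1/2}+\varepsilon^2)$. Thus $\Pi$ varies by at most $C_\kappa(S^{-1}+\sqrt\varepsilon)$ on $[S,T_\varepsilon/\varepsilon]$.

Choose $S$ large and apply Step 1 at $s=S$. For small $\varepsilon$, we obtain $\langle V_\varepsilon,V_*\rangle\ge D-C\kappa$ on this whole interval. Therefore
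$$
\|V_\varepsilon\mathbf 1_{|y|>L}\|^2\ge2\langle V_\varepsilon,V_*\rangle-\|V_*\|^2\ge D-C\kappa .
$$
The constant $C$ is independent of $\kappa$, so the lemma follows. ∎

*Proof of Proposition 4 in the strong scaling.* By Lemma 8 and (20), $\mathcal D_L\le\kappa+C\delta+C\varepsilon^\beta$ for $t\ge\varepsilon S$. For earlier times, $\mathcal D_L\le C$. Lemma 6 and Gronwall's inequality give $\delta\le C(\kappa+\varepsilon S+\varepsilon^\beta)$. Since $\kappa$ is arbitrary, $\sup\delta\to0$ and $T_\varepsilon=T$. We conclude from (18) as before. ∎

## 5. The key far-field identity

The data depend on two variables, while $U_Q$ depends on four. The next proposition shows that nothing is lost.

**Proposition 9.** *If $X_{Q_1}=X_{Q_2}$ on $\mathcal O$, then $\mathcal N_{Q_1}=\mathcal N_{Q_2}$ on harmonic polynomials.*

*Proof.* By analyticity, the data agree for all $z>z_0$ and all $\omega$. Extend $\mathcal N=\mathcal N_{Q_1}-\mathcal N_{Q_2}$ complex bilinearly, and suppose that it does not vanish on harmonic polynomials. Put $U=U_{Q_1}-U_{Q_2}$.

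*Step 1: the leading term of $U$.* On $B$ we have, up to a constant,
$$
\vartheta=-\operatorname{Im}\sum_{n\ge1}\frac{e_n}n\,y^n,\qquad e_n=a^{-n}-b^{-n}=-2nw\,x^{-n-1}+O(|x|^{-n-3}).
$$
Set $A_{mn}=\mathcal N(y^m,y^n)/(mn)$ and $H_{mn}=\mathcal N(y^m,\bar y^n)/(mn)$. These coefficients are $O((R+1)^{m+n})$, and they are not all zero. We have
$$
4U=\sum H_{mn}e_m\bar e_n-\operatorname{Re}P,\qquad P=\sum A_{mn}e_me_n .
$$
The function $P$ is holomorphic for $|a|,|b|>R+1$. Its coefficient of $a^{-m}b^{-n}$ is $-2A_{mn}$, so $P\equiv0$ only if all $A_{mn}$ vanish.

Each $e_me_n$ is homogeneous of degree at most $-2$ in $(x,w)$ and vanishes to second order at $w=0$. Hence, for large $|x|$ and $|w|\le2$,
$$
P=\sum_kP_k(w)x^{-k},\qquad P_k(w)=\sum_{l=2}^{k-2}c_{kl}w^l .
$$
Let $K\ge4$ be the least integer among the $k$ with $P_k\ne0$ and the numbers $m+n+2$ with $H_{mn}\ne0$. Define
$$
U^{[K]}(x,w)=|w|^2\sum_{m+n=K-2}mnH_{mn}\,x^{-m-1}\bar x^{-n-1}-\tfrac14\operatorname{Re}\big(P_K(w)x^{-K}\big). \tag{22}
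$$
The series converge geometrically. Therefore $\nabla_w(U-U^{[K]})$ and $\nabla_xU$ are both $O(|x|^{-K-1})$.

*Step 2: the leading term of the data.* In the strong scaling, let $(\hat x,\hat w)$ be the difference of the two trajectories, and let $(x,w)$ be the first one. In the critical scaling, let $(\hat x,\hat w)$ be the difference of the two first variations, and let $(x,w)$ be the free trajectory. In both cases $x=z\omega+O(1)$ and $w=\omega+O(z^{-5})$ on $[0,T]$. By (14),
$$
\begin{aligned}
\partial_t\hat x&=\tfrac i{2\pi}\nabla_wU(x,w)+O(|\hat w|+z^{-5}|\hat x|),\\
\partial_t\hat w&=\tfrac i{2\pi}\nabla_xU(x,w)+O\big(z^{-5}(|\hat x|+|\hat w|)\big),
\end{aligned}
$$
with zero initial values. Gronwall's inequality gives $|\hat x|+|\hat w|=O(z^{-K})$. The second equation then gives $\hat w=O(z^{-K-1})$. Inserting this in the first, we obtain the identity
$$
(X_{Q_1}-X_{Q_2})(z,\omega)=\frac{iT}{2\pi}\,z^{-K}\,\nabla_wU^{[K]}(\omega,\omega)+O(z^{-K-1}). \tag{23}
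$$

*Step 3: separation of the two parts.* The left side of (23) vanishes, so $\nabla_wU^{[K]}(\omega,\omega)=0$ for all $\omega\in S^1$. Rotating $w$ leaves the first term in (22) unchanged. The angular derivative in $w$ therefore gives
$$
\operatorname{Im}\sum_{l=2}^{K-2}l\,c_{Kl}\,\omega^{l-K}=0 .
$$
The frequencies $l-K$ are distinct and negative, so $P_K=0$. The radial derivative in $w$ now gives
$$
\sum_{m+n=K-2}mnH_{mn}\,\omega^{n-m}=0 .
$$
These frequencies are also distinct, so all these $H_{mn}$ vanish. This contradicts the choice of $K$. ∎

## 6. The critical scaling and a reconstruction formula

*Proof of Theorem 1 in the critical scaling.* Put $\mu_{mn}(Q)=\int Q\,y^m\bar y^n\,dy$. By (11),
$$
\mathcal N_Q(y^{m+1},\bar y^{n+1})=2(m+1)(n+1)\mu_{mn}(Q).
$$
Proposition 9 shows that $Q_1-Q_2$ is orthogonal to all polynomials on $B_R$. Hence $Q_1=Q_2$. ∎

The proof is constructive. In this scaling $X_Q$ is linear in $Q$, and $A_{mn}=0$. Let $Q^{(N)}$ be the projection of $Q$ in $L^2(B_R)$ onto the polynomials of degree less than $N$, extended by zero. Then (22) and (23) give
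$$
\sum_{m+n=N}(m+1)(n+1)\,\mu_{mn}\big(Q-Q^{(N)}\big)\,\omega^{n-m}=\frac{\pi}{2iT\omega}\lim_{z\to\infty}z^{N+4}\big(X_Q-X_{Q^{(N)}}\big)(z,\omega).
$$
The Fourier coefficients of the right side determine $Q^{(N+1)}$ from $Q^{(N)}$. Starting from $Q^{(0)}=0$, we recover $Q=\lim Q^{(N)}$ in $L^2$.

## 7. Backgrounds of order one

We use the theorem of Astala and Päivärinta [AP]. It states that two measurable conductivities on a disc, bounded above and away from zero, agree almost everywhere if their Dirichlet-to-Neumann maps agree. The passage from polarization tensors to boundary data is known [ADKL]. We give a short argument for bounded coefficients.

*Proof of Theorem 1 in the strong scaling.* Put $\gamma_k=1+Q_k$. By Proposition 9 and approximation by harmonic polynomials, $\mathcal M_{\gamma_1}=\mathcal M_{\gamma_2}$ on all functions harmonic near $\bar B$.

Let $F\in H^1(B_{R+2})$ solve $\operatorname{div}(\gamma_1\nabla F)=0$. Let $\phi$ be the decaying solution in $\mathbb R^2$ of
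$$
-\Delta\phi=\operatorname{div}\big((\gamma_1-1)\nabla F\big).
$$
Then $h=F-\phi$ is harmonic in $B_{R+2}$, and $\phi$ is the function $\phi_h$ for $\gamma_1$. Let $\phi'$ be the function $\phi_h$ for $\gamma_2$. By (10), $\phi'=\phi$ outside $\bar B$.

Thus $h+\phi'$ solves the conductivity equation for $\gamma_2$ in $B_{R+2}$, and it equals $F$ near the boundary. Since $F$ was arbitrary, the two Dirichlet-to-Neumann maps agree. By [AP], $\gamma_1=\gamma_2$. ∎

*Proof of Corollary 2.* Choose a dense sequence of launches in $\mathcal O$, and suppose the corollary fails. Then for each $n$ there are $\varepsilon_n<1/n$ and $Q_{1,n},Q_{2,n}\in\mathcal P$, at distance at least $\kappa$, whose measurements at the first $n$ launches differ by at most $\lambda_{\varepsilon_n}/n$.

Pass to a subsequence with $Q_{k,n}\to Q_k$ in $L^2$. Proposition 4 and (11) allow varying potentials, so $X_{Q_1}=X_{Q_2}$ at every chosen launch. By continuity, they agree on $\mathcal O$. Theorem 1 gives $Q_1=Q_2$, a contradiction. ∎

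## 8. Non-uniqueness for the reduced model

*Proof of Theorem 3.* Choose a radial $Q_1\in C_c^\infty(B_R)$ with $Q_1\le0$ and $Q_1=-m$ on the circle $|y|=R/2$. Take $m$ so large that $2e^{\pi m}>3R+2$.

Along a trajectory of (2) with the stated initial data, $H_{Q_1}=\frac1\pi\log2$. By rotational symmetry, $|a|^2-|b|^2$ is also conserved. If either vortex ever meets $\bar B_R$, then $|a-b|=2$ at the first such time. Hence $\big||a|^2-|b|^2\big|\le(R+2)^2$ for all time.

Suppose that one vortex reaches the circle $|y|=R/2$. The other then lies within $2R+2$ of the origin, so $|a-b|\le3R+2$. Conservation of energy requires $|a-b|\ge2e^{\pi m}$, which is impossible.

Neither vortex therefore enters $B_{R/2}$. We obtain $Q_2$ by adding to $Q_1$ any nonzero function in $C_c^\infty(B_{R/2})$. ∎
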